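\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcounter{fact}[section]
\renewcommand{\thefact}{\thesection.\arabic{fact}}
\newenvironment{fact}
 {\refstepcounter{fact}%
  \begin{list}{}{\setlength{\leftmargin}{3em}\setlength{\labelwidth}{2.5em}}%
  \item[(\thefact)]}
 {\end{list}}

\newcommand{\PolSat}{\textup{\textsc{PolSat}}}
\newcommand{\PolEqv}{\textup{\textsc{PolEqv}}}
\newcommand{\TermEqv}{\textup{\textsc{TermEqv}}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\po}[1]{\mathbf{#1}}
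\newcommand{\cP}{\mathsf{P}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W}[1]}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Equations and identities in solvable groups:\\
lower bounds beyond the Fitting length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Idziak, Kawa\l{}ek, Krzaczkowski and Wei\ss{} proved that, under the Exponential
Time Hypothesis, satisfiability and equivalence of polynomials of length $\ell$
over a finite solvable group $G$ of Fitting length $d\geq 3$ need time
$2^{\Omega(\log^{d-1}\ell)}$. We replace $d-1$ by exponents computed from the
chief factors of $G$. The new bounds are never weaker, and their exponents are
unbounded for each fixed $d$. For instance, if $G/G'$ is cyclic of prime power
order, the exponent for satisfiability is at least the sum of the $p$-lengths of
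$G'$. We also strengthen the theorem in two ways for every group with $d\geq3$:
the bound $2^{\Omega(\log^{d-1}\ell)}$ holds for identities without constants,
and polynomial time is already excluded by $\FPT\neq\Wone$.
\end{abstract}

\section{Introduction}

Equations over a fixed finite group $G$ give a family of decision problems whose
complexity follows the structure of $G$ closely. A \emph{polynomial} over $G$ is
a word in variables, their inverses and constants from $G$. A \emph{term} is a
polynomial without constants. Given a polynomial $\po p$ of length $\ell$, the
problem $\PolSat(G)$ asks whether $\po p(\bar x)=1$ for some values of the
variables, and $\PolEqv(G)$ asks whether this holds for all values. The
restriction of $\PolEqv(G)$ to terms, denoted $\TermEqv(G)$, is the problem of
recognizing the identities of $G$. Since an instance of $\PolEqv(G)$ is settled by
$|G|-1$ instances of $\PolSat(G)$, a lower bound for $\TermEqv(G)$ applies to all
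three problems.

For nilpotent groups the three problems are in $\cP$ \cite{GR02,BL04}. For
non-solvable groups $\PolSat$ is $\mathsf{NP}$-complete \cite{GR02} and
$\TermEqv$ is $\mathsf{coNP}$-complete \cite{HLMS07}. Many groups of Fitting
length two are tractable \cite{HS06,FH20}, and Burris and Lawrence \cite{BL04}
asked whether equivalence is tractable in all solvable groups. Following the
partial results in \cite{IKK20,W20}, Idziak, Kawa\l{}ek, Krzaczkowski and
Wei\ss{} \cite[Theorem~1]{IKKW20} showed that, under the Exponential Time
Hypothesis (ETH), both $\PolSat(G)$ and $\PolEqv(G)$ need time
$2^{\Omega(\log^{d-1}\ell)}$ whenever $G$ has Fitting length $d\geq3$.

Later work has mostly concerned the boundary of polynomial time. Hard cases of
$\PolSat$ of Fitting length two, beginning with dihedral groups, were found in
\cite{IKK22,IKKW22}, and \cite{IKK25} gives a conditional classification of the
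groups with tractable $\PolEqv$. To our knowledge, $d-1$ has remained the best
general exponent for $d\geq 3$. Moreover, the reductions use constants, and we
know of no earlier superpolynomial lower bound for $\TermEqv$ in any solvable
group.

\medskip

The Fitting length records one chain of chief factors, each acted on by the
previous one. We show that factors lying side by side can be made to contribute as
well. For a chief factor $A=K_A/L_A$ of $G$ let $C_A=C_G(A)$ be its centralizer.
Write $A\prec B$ if $C_B\leq L_A$, that is, if $A$ is a chief factor of the group
induced by $G$ on $B$. A \emph{counter} is a non-empty set of chief factors in
which any two distinct members of the same characteristic are comparable under
$\prec$.

Our bounds are described by pairs $(e,j)$ of natural numbers, added coordinatewise
and ordered lexicographically. We call $e$ the \emph{exponent}; $j$ only affects
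factors of $\log\log\ell$. For normal subgroups $N\leq H$ of $G$ define
$\kappa(H,N)$, by recursion on $|H:N|$, as the maximum of $(0,0)$ and all the
pairs
\begin{equation}\label{eq:kappa}
 \min_{A\in\cA}\kappa(H,C_A)\;+\;(|\cA|,1)\;+\;\min_{A\in\cA}\kappa(L_A,N),
\end{equation}
where $\cA$ is a counter with $N\leq L_A$ and $C_A\leq H$ for every $A\in\cA$.
Call a chief factor $B$ \emph{dominant} if there is no chief factor $B'$ such that
$G/C_B$ is isomorphic to a section of $G/C_{B'}$ and $|G/C_B|<|G/C_{B'}|$. Put
\begin{align*}
 \sigma(G)&=\max\{\kappa(H,1) : H \text{ a proper normal subgroup of } G\},\\
 \varepsilon(G)&=\max\{\sigma(G/C_B)+(1,1) : B \text{ non-central}\},\\
 \tau(G)&=\max\{\sigma(G/C_B)+(1,1) : B \text{ non-central and dominant}\}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $G$ be a finite solvable group of Fitting length $d\geq2$. Then
\[
 \sigma(G)\geq\varepsilon(G)\geq\tau(G)\geq(d-1,d-1).
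\]
Let $(e,j)$ be $\sigma(G)$, $\varepsilon(G)$ or $\tau(G)$, and suppose that
$e\geq2$, which is automatic for $d\geq 3$. Unless ETH fails, the problem
$\PolSat(G)$, $\PolEqv(G)$ or $\TermEqv(G)$, respectively, needs time
\[
 2^{\Omega\left(\log^{e}\ell\,/\,(\log\log\ell)^{e-j}\right)}.
\]
\end{theorem}

The pair $(d-1,d-1)$ gives exactly the bound of \cite{IKKW20}. So
Theorem~\ref{thm:main} contains that result and extends it to terms. The next
statement shows how much larger the exponent can be. Here $l_p$ denotes the
$p$-length, $\gamma_\infty(G)$ the nilpotent residual and $\Fit(G)$ the Fitting
subgroup.

\begin{proposition}\label{prop:explicit}
Let $G$ be a finite solvable group that is not nilpotent.
\begin{enumerate}
\item[\textup{(i)}] If $G$ has $\mu$ maximal normal subgroups, the exponent of
$\sigma(G)$ is at least $\frac1\mu\sum_p l_p(\gamma_\infty(G))$. If $G/G'$ is
cyclic of prime power order, it is at least $\sum_p l_p(G')$.
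\item[\textup{(ii)}] If some chief factor has centralizer $\Fit(G)$, as is the
case in primitive groups, then $\tau(G)\geq\sigma(G/\Fit(G))+(1,1)$.
\item[\textup{(iii)}] For all $d\geq3$ and $w\geq1$ there is a group $W$ of
Fitting length $d$ with $\sigma(W)\geq(w(d-1),\,d-1)$ and
$\tau(W)\geq(w(d-2)+1,\,d-1)$.
\end{enumerate}
\end{proposition}

Small groups of Fitting length three already gain. Let $D_m$ be the dihedral group
of order $2m$. By (i), the subgroup $(\mathrm{Alt}(4)\times\Z_5)\rtimes\Z_2$ of
index two in $S_4\times D_5$, which has order $120$, has exponent at least $3$ for
$\PolSat$. By (i) and (ii), checking identities of
$\mathrm{A\Gamma L}_1(16)=\F_{16}\rtimes(\Z_{15}\rtimes\Z_4)$ needs time
$2^{\Omega(\log^3\ell/\log\log\ell)}$ under ETH.

To exclude polynomial time alone, a weaker hypothesis is enough. Recall that ETH
implies $\FPT\neq\Wone$, while the converse is not known.

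\begin{theorem}\label{thm:w1}
If $G$ is a finite solvable group of Fitting length at least three, then none of
$\TermEqv(G)$, $\PolEqv(G)$ and $\PolSat(G)$ is in $\cP$, unless $\FPT=\Wone$.
\end{theorem}

The exponent does not increase for every group. For $S_4$ it is still $2$, and the
gain there consists of the removal of constants and the weaker hypothesis.
Equations over $S_4$ are tied to the size of depth-three modular circuits for
conjunction \cite{AG25}, and we have no smaller such circuits to offer. We also
claim no novelty for superpolynomial hardness at Fitting length two, for which see
\cite{IKK22,IKKW22}.

\medskip

The plan of turning short expressions for conjunction into ETH lower bounds comes
from \cite{IKK20,W20,IKKW20}, and the simulation of modular gates inside groups
goes back to \cite{BST90}. Testing a sum for zero modulo powers of several primes
is due to Barrington, Beigel and Rudich \cite{BBR94}. In circuits it was combined
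with divide and conquer in \cite{CW22,IKK22}; see \cite{Pago26} for a recent
account. In particular, the last summand of \eqref{eq:kappa} reflects the separate
treatment of the outputs of different primes in \cite{IKK22}, and for dihedral
groups our bound is essentially what that paper's method gives. The saving of
logarithmic factors by grouping bits is in the spirit of \cite{Gro00}.

We add three ingredients. First, every non-central chief factor of an arbitrary
solvable group can serve as a gate. Second, factors of the same characteristic can
pass carries to one another, so that a whole chain cooperates with other parts of
the group. Third, on a dominant factor constants can be replaced by variables.

\section{Preliminaries}

\paragraph{Complexity assumptions.}
By the Sparsification Lemma \cite{IPZ01}, ETH is equivalent to the existence of
$\delta_0>0$ such that satisfiability of 3-CNF formulas with $m$ clauses cannot be
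decided in time $O(2^{\delta_0m})$. When we say that a problem needs time
$2^{\Omega(g(\ell))}$, we mean that for some $\delta>0$ it cannot be decided in
time $O(2^{\delta g(\ell)})$. The hypothesis $\FPT\neq\Wone$ is equivalent to the
statement that no algorithm decides the existence of a $t$-clique in an $n$-vertex
graph in time $g(t)\,n^{O(1)}$ with $g$ computable; see \cite{Cyg15}. Logarithms
are to base two.

\paragraph{Groups and chief factors.}
Throughout, $G$ is a fixed finite solvable group, and implied constants may depend
on it. A \emph{chief factor} $A=K_A/L_A$ is given by two normal subgroups of $G$
such that $K_A/L_A$ is minimal normal in $G/L_A$. It is an elementary abelian
$p$-group for a prime $p$, its \emph{characteristic}, and conjugation makes it a
simple right $\Z G$-module. It is \emph{central} if $C_A=G$. We have
$L_A<K_A\leq C_A$. Hence $A\prec B$ implies $C_B<C_A$, the relation $\prec$ is a
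strict partial order, and the recursion \eqref{eq:kappa} is well founded.

We say that $A$ \emph{lies above} $N$ if $N\leq L_A$, and identify such factors
with the chief factors of $G/N$. The recursion for $\kappa(H,N)$ only involves
subgroups containing $N$. Therefore, for every proper normal subgroup $N$,
\begin{equation}\label{eq:quotient}
 \sigma(G/N)=\max\{\kappa(H,N) : N\leq H,\ H\text{ a proper normal subgroup of }G\}.
\end{equation}
We fix a chief series $1=G_0<G_1<\dots<G_h=G$. By the Jordan--H\"older theorem,
every chief factor is isomorphic as a module to some $G_i/G_{i-1}$.

Two standard properties of simple modules will be used.

\begin{fact}\label{f:simple}
Let $\Lambda$ be a ring with $1$ and $V$ a finite simple right $\Lambda$-module.
\begin{enumerate}
\item[(i)] If $\lambda\in\Lambda$ does not annihilate $V$, then some finite sum
$\sum_i\xi_i\lambda\eta_i$ with $\xi_i,\eta_i\in\Lambda$ acts as the identity
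on~$V$.
\item[(ii)] If $M$ is a finite $\Lambda$-module with no composition factor
isomorphic to $V$, then some $\gamma\in\Lambda$ acts as the identity on $V$ and
annihilates $M$.
\end{enumerate}
\end{fact}

\begin{proof}
The ring $\Lambda/\Ann(V)$ is finite and has a faithful simple module. By
Wedderburn's theorem it is simple, and $V$ is its only simple module up to
isomorphism. This gives (i). It also shows that for each composition factor $U$ of
$M$ the ideals $\Ann(U)$ and $\Ann(V)$ are distinct and maximal. So some
$\gamma_U\in\Ann(U)$ acts as the identity on $V$. For (ii), multiply the elements
$\gamma_U$ along a composition series of $M$, from top to bottom.
\end{proof}

\paragraph{Fitting length and $p$-length.}
The \emph{Fitting length} of $G$ is the least length of a normal series with
nilpotent factors. The \emph{$p$-length} $l_p(G)$ is the least number of
$p$-factors in a normal series whose factors are $p$-groups or $p'$-groups.
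Neither length increases on passing to a section (a quotient of a subgroup), and
the length of a direct product is the maximum of the lengths of its factors. If
$G\neq1$, factoring out $\Fit(G)$ lowers the Fitting length by exactly one. The
nilpotent residual $\gamma_\infty(G)$ is the last term of the lower central
series, and $O_{p',p}(G)$ is the largest normal subgroup that is an extension of a
$p'$-group by a $p$-group. We need the following description
\cite[Theorem~A.13.8]{DH92}.

\begin{fact}\label{f:centralizers}
$\Fit(G)$ is the intersection of the centralizers of all chief factors, and
$O_{p',p}(G)$ is the intersection of the centralizers of those of
characteristic~$p$.
\end{fact}

\paragraph{Equations and operators.}
The length $|\po p|$ of a polynomial is its number of letters. An \emph{operator}
is a formal signed sum $\alpha=\sum_i\epsilon_i\po p_i$ of polynomials, with
$\epsilon_i=\pm1$. Its \emph{size} is $\|\alpha\|=\sum_i(1+|\po p_i|)$. Operators
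are multiplied by expanding and concatenating, so
$\|\alpha\beta\|\leq\|\alpha\|\,\|\beta\|$. Each assignment $\bar x\in G^n$ turns
$\alpha$ into an element $\alpha(\bar x)$ of $\Z G$. For a non-empty polynomial
$\po y$ put
\[
 \po y^{\alpha}=\prod_i \po p_i^{-1}\,\po y^{\epsilon_i}\,\po p_i .
\]
This is a polynomial of length at most $2\|\alpha\|\,|\po y|$. As chief factors
are abelian, we have the following rule.

\begin{fact}\label{f:action}
If $A$ is a chief factor and $y\in K_A$, then the value of $y^\alpha$ at $\bar x$
lies in $K_A$, and its image in $A$ is $(yL_A)\cdot\alpha(\bar x)$.
\end{fact}

We say that $\alpha$ \emph{computes} a function $f\colon G^n\to\Z$ \emph{on} $A$
if, for every $\bar x$, the element $\alpha(\bar x)$ acts on $A$ as multiplication
by $f(\bar x)$. This depends only on the isomorphism type of the module $A$, and
only on $f$ modulo the characteristic of $A$. Sums and products of operators
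compute the corresponding sums and products of functions. A \emph{bit} is a
function $G^n\to\{0,1\}$.

\section{Proof of Theorem~\ref{thm:main}}

We will use chief factors as gates. A factor $A$ of characteristic $p$ can inspect
the values of polynomials modulo $C_A$, add the results modulo $p$, and hand the
sum to any $B$ with $A\prec B$. With polynomials of length $2^{O(k)}$, each member
of a counter then supplies one digit of size about $k/\log k$ in a count of the
violated clauses of a formula. At the end we convert the outcome into a single
equation or identity.

We begin with the inequalities in the theorem.

\begin{lemma}\label{lem:order}
If $G$ has Fitting length $d\geq2$, then it has a dominant chief factor $B$ such
that $G/C_B$ has Fitting length $d-1$. Moreover,
$\sigma(G)\geq\varepsilon(G)\geq\tau(G)\geq(d-1,d-1)$.
\end{lemma}

\begin{proof}
By (\ref{f:centralizers}), $G/\Fit(G)$ is a subdirect product of the groups
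$G/C_B$. So their largest Fitting length is $d-1$. Among the factors attaining it,
choose $B$ with $|G/C_B|$ maximal. If $G/C_B$ is isomorphic to a section of
$G/C_{B'}$, then the latter also has Fitting length $d-1$, so it is not larger.
Thus $B$ is dominant, and it is non-central because $d\geq2$. We have
$\sigma(G/C_B)\geq(d-2,d-2)$, trivially for $d=2$ and by induction otherwise.
Hence $\tau(G)\geq(d-1,d-1)$.

The inequality $\varepsilon(G)\geq\tau(G)$ is clear. For any non-central $B$,
equation \eqref{eq:quotient} provides $H\neq G$ with
$\kappa(H,C_B)=\sigma(G/C_B)$. Taking $\cA=\{B\}$ in \eqref{eq:kappa} gives
$\kappa(H,1)\geq\sigma(G/C_B)+(1,1)$. Hence $\sigma(G)\geq\varepsilon(G)$.
\end{proof}

The next lemma says that a chief factor can apply an arbitrary table to its
inputs. This is why we never need to control those inputs beyond the information
we want to extract from them.

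\begin{lemma}\label{lem:table}
Let $A$ be a chief factor, let $s,t\geq1$, let $\po p_1,\dots,\po p_t$ be
polynomials of length at most $s$, and let $\phi\colon(G/C_A)^t\to\{0,1\}$. Then
the bit $\phi(\po p_1(\bar x)C_A,\dots,\po p_t(\bar x)C_A)$ is computed on $A$ by
an operator of size $2^{O(t)}s$. It can be constructed from the $\po p_i$ and the
table of $\phi$ in time polynomial in this bound.
\end{lemma}

\begin{proof}
Fix a transversal $T$ of $C_A$ in $G$. For distinct $u,v\in T$, the element $u-v$
of $\Z G$ does not annihilate $A$. By (\ref{f:simple})(i) there is an operator
\[
 \delta_{u,v}(x)=\sum_i\xi_i\,(x-v)\,\eta_i,\qquad \xi_i,\eta_i\in\Z G,
\]
which acts on $A$ as the identity for $x\in uC_A$ and as zero for $x\in vC_A$. So
$\delta_u(x)=\prod_{v\in T\setminus\{u\}}\delta_{u,v}(x)$ computes on $A$ the
indicator function of $uC_A$. These operators depend only on $G$ and $A$. The
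required operator is the sum of the products
$\delta_{u_1}(\po p_1)\cdots\delta_{u_t}(\po p_t)$ over all
$(u_1,\dots,u_t)\in T^t$ on whose cosets $\phi$ equals $1$. Each factor has $O(1)$
summands of length $O(s)$. After expansion there are therefore $2^{O(t)}$
summands, each of length $O(ts)$.
\end{proof}

Conversely, a bit computed on $A$ can be stored in the value of a polynomial. The
following is immediate from (\ref{f:action}).

\begin{fact}\label{f:write}
Let $\alpha$ compute the bit $f$ on $A$, and fix $a\in K_A\setminus L_A$. Then the
polynomial $a^\alpha$ has length $O(\|\alpha\|)$, and its value at $\bar x$ lies
outside $L_A$ exactly when $f(\bar x)=1$.
\end{fact}

Now let $k$ be a large integer parameter, and put
\[
 r=\lceil\log k\rceil,\qquad q=\lceil k/r\rceil,\qquad R_{(e,j)}=q^e r^j .
\]
Then $qr\leq2k$ and $R_{u+v}=R_uR_v$. Only finitely many pairs will occur for the
group $G$, so we may assume $k$ large enough that $u\leq v$ implies $R_u\leq R_v$
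for all of them.

A polynomial or operator is \emph{short} if its length or size is $2^{O(k)}$. A
bit is \emph{readable modulo} a normal subgroup $N$ if it is a function, given by
a table, of the values modulo $N$ of $O(1)$ short polynomials. Such a bit is also
readable modulo each normal subgroup contained in $N$. By (\ref{f:write}), a bit
computed on $A$ by a short operator is readable modulo $L_A$.

In the next two lemmas, the constants implicit in the conclusion depend only on
$G$ and on the constants implicit in the hypothesis. The lemmas are nested to a
depth bounded in terms of $G$, and their proofs are constructions that run in time
$2^{O(k)}$.

\begin{lemma}\label{lem:counter}
Let $\cA$ be a counter with $w$ members. Let $b_1,\dots,b_M$, where $M=q^wr$, be
bits that are readable modulo $C_A$ for every $A\in\cA$. Then there are bits $f_A$
for $A\in\cA$, each computed on $A$ by a short operator, such that
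\[
 \bigvee_{A\in\cA}f_A=\bigvee_{i=1}^M b_i .
\]
\end{lemma}

\begin{proof}
Split the $b_i$ into $m=q^w$ groups of size $r$. Let $c_1,\dots,c_m$ be the
disjunctions of the groups, and let $S=c_1+\dots+c_m$. We must test whether $S=0$.

Fix a prime $p$ that occurs as a characteristic in $\cA$, and let
$A_1\prec\dots\prec A_l$ be the members of that characteristic. Let $P$ be the
least power of $p$ greater than $q$, so that $P\leq pq$. Starting with
$c^{(1)}_i=c_i$, define for $\nu=1,\dots,l$ the partial sums
$T_i^{(\nu)}=c_1^{(\nu)}+\dots+c_i^{(\nu)}$ and the bits
\begin{align*}
 c_i^{(\nu+1)}=1&\iff c_i^{(\nu)}=1\text{ and }T_{i-1}^{(\nu)}\equiv-1\pmod P,\\
 f_{A_\nu}=1&\iff T_m^{(\nu)}\not\equiv0\pmod P .
\end{align*}
The bits $c_i^{(\nu+1)}$ are the carries: they mark the positions where the
partial sum reaches a new multiple of $P$. Hence
$T_m^{(\nu+1)}=\lfloor T_m^{(\nu)}/P\rfloor$, and $f_{A_1},\dots,f_{A_l}$ all
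vanish if and only if $P^l$ divides $S$.

Do this for every characteristic occurring in $\cA$. The resulting numbers $P^l$
are pairwise coprime, and their product exceeds $q^w\geq S$. So all the $f_A$
vanish if and only if $S=0$.

It remains to construct the operators. Since $(1+X)^P=1+X^P$ in $\F_p[X]$, for
$0\leq t<P$ the residue of $\binom Tt$ modulo $p$ depends only on $T$ modulo $P$.
Evaluating at $0\leq T<P$, we find that modulo $p$ the number $\binom T{P-1}$ is
the indicator of $T\equiv-1\pmod P$, and $\sum_{t<P}(-1)^t\binom Tt$ is the
indicator of $T\equiv0\pmod P$. Consequently
\begin{equation}\label{eq:binomial}
 c_i^{(\nu+1)}\equiv c_i^{(\nu)}\binom{T_{i-1}^{(\nu)}}{P-1},
 \qquad
 f_{A_\nu}\equiv\sum_{t=1}^{P-1}(-1)^{t+1}\binom{T_m^{(\nu)}}{t}
 \pmod p .
\end{equation}
If $T$ is a sum of bits, then $\binom Tt$ is the sum of the products over all
$t$-element subfamilies of these bits. So each right-hand side in
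\eqref{eq:binomial} is a signed sum of at most $(m+1)^P$ products of at most $P$
of the bits $c^{(\nu)}_1,\dots,c^{(\nu)}_m$. Here
$(m+1)^P=2^{O(q\log k)}=2^{O(k)}$.

We show by induction on $\nu\leq l$ that each $c_i^{(\nu)}$ is a function of the
values modulo $C_{A_\nu}$ of $O(r)$ short polynomials. For $\nu=1$ this is the
hypothesis. If it holds for $\nu$, then each of the above products depends on
$O(Pr)=O(k)$ short polynomials modulo $C_{A_\nu}$. By Lemma~\ref{lem:table}, it is
computed on $A_\nu$ by a short operator. Adding these operators with the signs in
\eqref{eq:binomial} gives short operators computing $f_{A_\nu}$ and each
$c_i^{(\nu+1)}$ on $A_\nu$. In particular, $c_i^{(\nu+1)}$ is readable modulo
$L_{A_\nu}$. For $\nu<l$ we have $C_{A_{\nu+1}}\leq L_{A_\nu}$, which completes
the induction.
\end{proof}

The three summands in \eqref{eq:kappa} correspond to the work done before a
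counter, in it, and after it.

\begin{lemma}\label{lem:recursion}
Let $N\leq H$ be normal subgroups of $G$, and let $b_1,\dots,b_M$ be bits readable
modulo $H$, where $M\leq R_{\kappa(H,N)}$. Then $b_1\vee\dots\vee b_M$ is readable
modulo $N$. If $\kappa(H,N)>(0,0)$, it is moreover a disjunction of $O(1)$ bits,
each computed by a short operator on some chief factor lying above $N$.
\end{lemma}

\begin{proof}
We use induction on $|H:N|$. After padding with zeros, $M=R_{\kappa(H,N)}$. If
$\kappa(H,N)=(0,0)$, then $M=1$ and the claim is clear. Otherwise it is enough to
prove the second assertion, which implies the first by (\ref{f:write}). Choose a
counter $\cA$ attaining the maximum in \eqref{eq:kappa}, and put
\[
 u=\min_{A\in\cA}\kappa(H,C_A),\qquad w=|\cA|,\qquad
 v=\min_{A\in\cA}\kappa(L_A,N).
\]
Thus $M=R_u\cdot q^wr\cdot R_v$.

Split the bits into blocks of size $R_u$. For each $A\in\cA$ we have
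$R_u\leq R_{\kappa(H,C_A)}$. So, by induction, the disjunction of each block is
readable modulo $C_A$ for every $A\in\cA$.

Next split these disjunctions into $R_v$ groups of size $q^wr$, and apply
Lemma~\ref{lem:counter} to each group. We obtain bits $f_{A,i}$, for $A\in\cA$ and
$1\leq i\leq R_v$, which are computed on $A$ by short operators and satisfy
\[
 b_1\vee\dots\vee b_M=\bigvee_{A\in\cA}\ \bigvee_{i=1}^{R_v}f_{A,i}.
\]
If $v=(0,0)$, then $R_v=1$ and we are done. Otherwise fix $A\in\cA$. The bits
$f_{A,i}$ are readable modulo $L_A$, and $\kappa(L_A,N)\geq v>(0,0)$. By
induction, $\bigvee_if_{A,i}$ has the required form. As $|\cA|=O(1)$, so does the
whole disjunction.
\end{proof}

So far we have controlled values only modulo normal subgroups. To obtain an
equation in $G$ itself, we use the following device. For an operator $\beta$ and a
new variable $y$, let $\po w_\beta$ be the result of applying the operation
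$\po y\mapsto\po y^\beta$ to $y$ exactly $h$ times, where $h$ is the length of our
chief series. Its length is at most $(2\|\beta\|)^h$, and it is a term if $\beta$
contains no constants.

\begin{fact}\label{f:iterate}
Fix values for the variables of $\beta$. If $\beta$ then annihilates every
$G_i/G_{i-1}$, we have $\po w_\beta=1$ for all $y\in G$. If $\beta$ acts as the
identity on a chief factor $A$, we have $\po w_\beta\in yL_A$ for all $y\in K_A$.
\end{fact}

Both claims follow from (\ref{f:action}). In the first case, each application of
$\beta$ maps $G_i$ into $G_{i-1}$.

\begin{lemma}\label{lem:clean}
Given an operator $\alpha$ computing a bit $f$ on a chief factor $A$, one can
construct in polynomial time a polynomial $\po w(y,\bar x)$ such that
\begin{itemize}
\item if $f(\bar x)=0$, then $\po w(y,\bar x)=1$ for all $y\in G$;
\item if $f(\bar x)=1$, then $\po w(y,\bar x)\in yL_A$ for all $y\in K_A$.
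\end{itemize}
In particular, $\po w$ is identically $1$ if and only if $f$ is identically $0$.
\end{lemma}

\begin{proof}
By (\ref{f:simple})(ii), some fixed $\gamma\in\Z G$ acts as the identity on $A$
and annihilates all the $G_i/G_{i-1}$ that are not isomorphic to $A$. Then
$\gamma\alpha$ computes $f$ on the factors isomorphic to $A$ and annihilates the
other factors of the series. Take $\po w=\po w_{\gamma\alpha}$ and apply
(\ref{f:iterate}).
\end{proof}

If we replace constants by variables, we must cope with assignments that give the
new variables unintended values. For a dominant factor, a suitable choice of
$\gamma$ makes all of these harmless.

\begin{lemma}\label{lem:terms}
Given an operator $\alpha$ computing a bit $f$ on a dominant chief factor $A$, one
can construct in polynomial time a term that is identically $1$ in $G$ if and only
if $f$ is identically $0$.
\end{lemma}

\begin{proof}
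Take a new variable $z_g$ for each $g\in G$, and let $F$ be the free group on
these variables. Let $\alpha'(\bar x,\bar z)$ arise from $\alpha$ by replacing
every constant $g$ with $z_g$. Assignments to $\bar z$ are homomorphisms
$\zeta\colon F\to G$, and there are only finitely many. For a chief factor $B$,
let $B_\zeta$ denote $B$ viewed as a $\Z F$-module through $\zeta$. The assignment
$\iota\colon z_g\mapsto g$ is surjective, so $A_\iota$ is simple.

Consider the pairs $(B,\zeta)$ with $B$ a factor of our chief series. Call such a
pair \emph{good} if $B_\zeta$ has a composition factor isomorphic to $A_\iota$.
Apply (\ref{f:simple})(ii) to the direct sum of the modules $B_\zeta$ over all
pairs that are not good. This gives $\gamma(\bar z)\in\Z F$ which annihilates
these modules and acts as the identity on $A_\iota$. It depends only on $G$ and
$A$. We claim that the term $\po w_\beta$ with $\beta=\gamma\alpha'$ is as
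required.

Suppose that $f(\bar x)=1$ for some $\bar x$. Under the assignment $(\bar x,\iota)$
the operator $\beta$ acts as the identity on $A$. By (\ref{f:iterate}),
$\po w_\beta\neq1$ for $y\in K_A\setminus L_A$.

Suppose now that $f$ is identically $0$. Fix an arbitrary assignment
$(\bar x,\zeta)$ and a factor $B$ of the series. By (\ref{f:iterate}), it suffices
to show that $\beta$ annihilates $B$. If $(B,\zeta)$ is not good, then $\gamma$
does so. Assume that it is good, and let $F_B=\zeta^{-1}(C_B)$ and
$F_A=\iota^{-1}(C_A)$ be the kernels of the actions of $F$ on $B_\zeta$ and
$A_\iota$. Then $F_B\leq F_A$. So $G/C_A\cong F/F_A$ is a quotient of $F/F_B$,
which $\zeta$ embeds into $G/C_B$. Dominance gives $|G/C_B|\leq|G/C_A|$, and
therefore this embedding is onto.

It follows that $B_\zeta$ is simple, hence isomorphic to $A_\iota$. It also
follows that there are $u_1,\dots,u_n\in F$ with $\zeta(u_i)C_B=x_iC_B$. Under our
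assignment, $\alpha'$ acts on $B$ in the same way as the element
$\alpha'(\bar u,\bar z)$ of $\Z F$ acts on $B_\zeta$. On $A_\iota$ this element
acts as $\alpha(\iota(u_1),\dots,\iota(u_n))$, that is, as multiplication by
$f(\iota(u_1),\dots,\iota(u_n))=0$. So it annihilates the isomorphic module
$B_\zeta$ too.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Let $(e,j)$ be the pair
belonging to the problem under consideration. Let $\Phi$ be a 3-CNF formula with
$m$ clauses and $n\leq 3m$ variables $X_1,\dots,X_n$. Choose the least $k$, above
the constant threshold required earlier, such that $R_{(e,j)}\geq m$.

For a proper normal subgroup $H$, to be specified in each case, interpret
$\bar x\in G^n$ as the truth assignment in which $X_i$ is true exactly when
$x_i\notin H$. Every truth assignment arises in this way. Let $b_i(\bar x)=1$ if
the $i$-th clause is false, and $b_i(\bar x)=0$ otherwise. Each $b_i$ depends on
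at most three variables modulo $H$, so it is readable modulo $H$.

\medskip

For $\PolSat(G)$, choose $H$ with $\kappa(H,1)=\sigma(G)$. By
Lemma~\ref{lem:recursion}, $\bigvee_ib_i$ is a disjunction of $O(1)$ bits computed
by short operators on chief factors. We may take these factors from our fixed
series. If $\alpha$ and $\alpha'$ compute two bits on the same factor, then
$\alpha+\alpha'-\alpha\alpha'$ computes their disjunction. Hence
\[
 b_1\vee\dots\vee b_m=f_1\vee\dots\vee f_h,
\]
where $f_i$, possibly zero, is computed on $G_i/G_{i-1}$ by a short operator. Let
$\po w_i$ be the polynomial that Lemma~\ref{lem:clean} provides for $f_i$. Fix
$a_i\in G_i\setminus G_{i-1}$ and put
\[
 \po s_\Phi(\bar x)=\po w_1(a_1,\bar x)\cdots\po w_h(a_h,\bar x).
\]
If all $f_i(\bar x)$ are $0$, then $\po s_\Phi(\bar x)=1$. Otherwise let $i$ be
largest with $f_i(\bar x)=1$. The factors with larger index equal $1$, and those
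with smaller index lie in $G_{i-1}$. So $\po s_\Phi(\bar x)\in a_iG_{i-1}$, and in
particular $\po s_\Phi(\bar x)\neq1$. Thus $\po s_\Phi=1$ has a solution if and
only if $\Phi$ is satisfiable.

\medskip

For $\PolEqv(G)$ and $\TermEqv(G)$, let $B$ be a factor attaining the maximum in
the definition of $\varepsilon(G)$ or $\tau(G)$, respectively. Put
$u=\sigma(G/C_B)$, and use \eqref{eq:quotient} to choose $H$ with
$\kappa(H,C_B)=u$. Since $m\leq R_u\cdot qr$, we can split the $b_i$ into at most
$qr\leq2k$ blocks of size at most $R_u$. By Lemma~\ref{lem:recursion}, the
disjunction of each block is readable modulo $C_B$. So the bit
$f=1-\bigvee_ib_i$ is a function of $O(k)$ short polynomials modulo $C_B$, and
Lemma~\ref{lem:table} gives a short operator computing it on $B$. The bit $f$ is
identically $0$ if and only if $\Phi$ is unsatisfiable. Now
Lemma~\ref{lem:clean} or Lemma~\ref{lem:terms} yields a polynomial or a term,
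respectively, which is identically $1$ exactly in that case.

\medskip

In all three cases the instance has length $\ell=2^{O(k)}$ and is constructed in
time $2^{O(k)}$. Put $\rho(t)=t^e/(\log t)^{e-j}$. We have
$R_{(e,j)}=\Theta(\rho(k))$, so minimality of $k$ gives $\rho(k)=O(m)$. It follows
that $\rho(\log\ell)=O(m)$ and, because $e\geq2$, that $k=o(m)$. An algorithm with
running time $O(2^{\delta\rho(\log\ell)})$ would therefore decide the
satisfiability of $\Phi$ in time
\[
 2^{o(m)}+O\bigl(2^{C\delta m}\bigr),
\]
where $C$ depends only on $G$. For $\delta<\delta_0/C$ this contradicts ETH.
\qed

\section{Proofs of Proposition~\ref{prop:explicit} and Theorem~\ref{thm:w1}}

To find large counters, we relate chains of chief factors to the $p$-length.

\begin{lemma}\label{lem:plength}
For each prime $p$ there is a chain $A_1\prec\dots\prec A_l$ of non-central chief
factors of characteristic $p$ with $l=l_p(\gamma_\infty(G))$.
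\end{lemma}

\begin{proof}
We use induction on $|G|$. Put $D=\gamma_\infty(G)$ and $O=O_{p',p}(G)$. There is
nothing to prove for $l=0$. If all chief factors of characteristic $p$ are
central, then $O=G$ by (\ref{f:centralizers}). In that case $G$ has a normal
$p'$-subgroup whose quotient is a $p$-group, so $D$ is a $p'$-group and $l=0$.
This settles the case $l=1$.

Let $l\geq2$. As $l_p(D\cap O)\leq1$, we have $l_p(DO/O)\geq l-1$. By
(\ref{f:centralizers}), $DO/O$ embeds into the direct product of the groups
$DC_A/C_A=\gamma_\infty(G/C_A)$, where $A$ runs over the chief factors of
characteristic $p$. So one of these groups has $p$-length at least $l-1\geq1$, and
the corresponding $A$ is non-central. Induction applied to $G/C_A$ gives a chain
of length $l-1$ lying above $C_A$, to which we append $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
(i) For each prime $p$ dividing $|\gamma_\infty(G)|$, take the chain from
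Lemma~\ref{lem:plength} and a maximal normal subgroup $H_p$ containing the
centralizer of its first member. Then $H_p$ contains the centralizers of all its
members. For some $H$, the chains with $H_p=H$ have total length at least
$\frac1\mu\sum_pl_p(\gamma_\infty(G))$. Their union is a counter that may be used
in \eqref{eq:kappa} for $\kappa(H,1)$, which proves the first claim.

Every maximal normal subgroup of $G$ contains $G'$. So if $G/G'$ is cyclic of
prime power order, then $\mu=1$. In this case also $\gamma_\infty(G)=G'$, because
a nilpotent group with cyclic abelianization is cyclic.

(ii) By (\ref{f:centralizers}), a factor $B$ with $C_B=\Fit(G)$ has $|G/C_B|$ as
large as possible. So it is dominant, and it is non-central since $G$ is not
nilpotent.

(iii) Let $W_1=\Z_2$. Given $W_i$, choose $w$ distinct primes not dividing
$|W_i|$ and faithful simple $W_i$-modules $V_1,\dots,V_w$ over the corresponding
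prime fields. Put
\[
 W_{i+1}=(V_1\times\dots\times V_w)\rtimes W_i .
\]
Each $V_t$ is a chief factor of $W_{i+1}$ with centralizer
$V=V_1\times\dots\times V_w$. Hence $\Fit(W_{i+1})=V$, and $V_1,\dots,V_w$ are the
only minimal normal subgroups of $W_{i+1}$.

We check that faithful simple modules exist at every step. For $W_1$ take the sign
modules. For $W_{i+1}$ and a prime $p$ not dividing its order, consider
\[
 \prod_{t=1}^w\Bigl(1-\frac1{|V_t|}\sum_{v\in V_t}v\Bigr)\in\F_pW_{i+1}.
\]
This is a central idempotent, and it is non-zero because the product $V$ is
direct. So it acts as the identity on some simple module. No $V_t$ acts trivially
on that module, which is therefore faithful.

The group $W=W_d$ has Fitting length $d$. The counter $\{V_1,\dots,V_w\}$ and
\eqref{eq:quotient} give $\sigma(W_{i+1})\geq\sigma(W_i)+(w,1)$. Hence
$\sigma(W_i)\geq(w(i-1),i-1)$ for all $i$, and the bound on $\tau(W_d)$ follows
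from (ii).
\end{proof}

For Theorem~\ref{thm:w1} two gates suffice. The first checks single edges of a
graph, and the second takes a conjunction whose arity depends only on the size of
the clique.

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
By Lemma~\ref{lem:order}, $G$ has a dominant chief factor $B$ such that $G/C_B$ is
not nilpotent. So there is a non-central chief factor $A\prec B$.

Let $\Gamma$ be a loopless graph on $n\geq2$ vertices, and let $t\geq2$. After
adding isolated vertices, we may assume that its vertex set is $\{0,1\}^s$, where
$s=\lceil\log n\rceil$. Take $t$ tuples of $s$ variables each. Read a variable as
$0$ if its value lies in $C_A$ and as $1$ otherwise. Since $C_A\neq G$, the
assignments describe all sequences of $t$ vertices.

For $1\leq i<i'\leq t$, let the bit $g_{i,i'}$ say that the $i$-th and $i'$-th
vertices are adjacent. It is a function of $2s$ variables modulo $C_A$. By
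Lemma~\ref{lem:table} and (\ref{f:write}), it is determined by the value modulo
$L_A$ of one polynomial of length $2^{O(s)}=n^{O(1)}$. We have $C_B\leq L_A$, so a
second application of Lemma~\ref{lem:table} computes $\bigwedge_{i<i'}g_{i,i'}$ on
$B$ by an operator of size $2^{O(t^2)}n^{O(1)}$.

Lemma~\ref{lem:terms} now produces, in time $2^{O(t^2)}n^{O(1)}$, a term that is
identically $1$ in $G$ if and only if $\Gamma$ has no $t$-clique. Thus
$\TermEqv(G)\in\cP$ implies $\FPT=\Wone$. A polynomial time algorithm for
$\PolEqv(G)$ or $\PolSat(G)$ would give one for $\TermEqv(G)$.
\end{proof}

\section{Conclusion}

Our results give a conditional classification for identities without constants.
It is shown in \cite{IKK25} that, under the Constant Degree Hypothesis of
\cite{BST90}, $\PolEqv(G)$ has a randomized polynomial time algorithm whenever $G$
is solvable of Fitting length at most two. Our reductions are deterministic, and
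non-solvable groups are covered by \cite{HLMS07}. So, under that hypothesis and
the randomized version of ETH, $\TermEqv(G)$ has such an algorithm if and only if
$G$ is solvable of Fitting length at most two.

For $\PolSat$ the boundary is less clear. Some condition like the common subgroup
$H$ in \eqref{eq:kappa} is necessary. For example, the nilpotent residual of
$S_3\times D_5$ has two prime divisors, yet an equation over this group splits
into two independent equations, each solvable in polynomial time \cite{HS06}. We
do not know whether our exponents are optimal, and we leave two questions.

\begin{problem}
Under the Constant Degree Hypothesis, does $\PolSat(G)$ have a randomized
polynomial time algorithm whenever the exponent of $\sigma(G)$ is at most one?
\end{problem}

\begin{problem}
Is there a finite solvable group $G$ for which $\TermEqv(G)$ can be solved faster
than the lower bound that Theorem~\ref{thm:main} gives for $\PolEqv(G)$?
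\end{problem}

The removal of constants also has a consequence for semigroups. Almeida, Volkov
and Goldberg \cite{AVG09} reduce, in polynomial time, identity checking in the
direct product of the maximal subgroups of a finite semigroup to identity checking
in the semigroup itself. They use this to show $\mathsf{coNP}$-completeness when
there is a non-solvable subgroup. Together with Theorem~\ref{thm:w1}, their
results show that, unless $\FPT=\Wone$, a finite semigroup whose identities can be
checked in polynomial time has only solvable subgroups of Fitting length at most
two.

\end{document}
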